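# Regular singular $q$-difference systems: classification and confluence from one contraction estimate

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous donnons une preuve courte des deux théorèmes de Sauloy sur la matrice de connexion de Birkhoff : la classification, et la confluence vers la monodromie. Une même estimation, en norme pondérée, fournit les solutions locales et leur convergence globale lorsque $q\to1$.

**Abstract.** Sauloy proved that Birkhoff's connection matrix, together with local data, classifies regular singular $q$-difference systems, and that as $q\to1$ it yields the monodromy of the limiting differential system. We give a short proof of both theorems, with the same canonical solutions and, for the second, slightly weaker hypotheses. The main step is to sum a geometric series in a supremum norm weighted by a power of $z$. This constructs the local solutions and also proves their convergence on their whole domain. Majorant series, the convergence theorem for Euler's method and the modular transformation of the theta function are not needed.

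**Keywords:** $q$-difference equations, connection matrix, confluence, monodromy. **AMS classification:** 39A13, 34M50.

## 0. Introduction

### 0.1 History

Let $|q|>1$ and $\sigma f(z)=f(qz)$. Carmichael [C] and Birkhoff [B] solved systems

$$\sigma X=AX,\qquad A\in GL_n(\mathbf C(z)),\tag{1}$$

near $0$ and near $\infty$. Birkhoff classified the generic ones by their exponents and by the quotient $P$ of the two solutions. Van der Put and Singer [PS] gave a general classification using symbolic solutions.

Sauloy [S] worked with solutions meromorphic on $\mathbf C^*$ and obtained two theorems. The first classifies all regular singular systems. The second concerns families for which $(A-I)/(q-1)\to\tilde B$ as $q\to1$. It recovers from the limit of $P$ the monodromy of

$$\delta\tilde X=\tilde B\tilde X,\qquad \delta=z\,d/dz.\tag{2}$$

These are Theorem 4 and Theorems 9–10 below.

Sauloy's confluence results are used as an input in [DZ], [D] and [R]. Duval and Roques [DR] prove a local version for a two-parameter family of operators, with $q$ real, by estimating the coefficients of factorial series. We know of no proof of the global theorem that departs from the scheme of [S].

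### 0.2 Resolution and classification

Part I keeps Sauloy's definitions, his use of the classical shearing transformations, and his plan. A contraction lemma (Lemma 1) replaces the majorant series. Uniqueness of normal solutions is read from Laurent coefficients, as in [S′], so the transcendence of the $q$-logarithm plays no role. The factorization theorem quoted in [S] is proved here by the classical Wiener algebra argument (see [CG]). We do not revisit the examples of [S] or its complements on prescribed poles.

### 0.3 Confluence

The proof of confluence in [S] has three main analytic steps.

1. The limits of the $q$-logarithm and of the characters come from Poisson summation and the modular equation of the theta function, followed by perturbation lemmas (§3.1).
2. The holomorphic factor $F$ of the canonical solution converges near $0$, by majorant series with a parameter (§3.2.1).
3. Convergence is carried along spirals by Euler's method with variable step and a perturbation lemma for long matrix products (§3.2.2).

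We replace the first step by a telescoping sum. Lemma 1 replaces the other two together, for the following reason.

The matrix $F$ is a fixed point of $Y\mapsto A(z/q)Y(z/q)A(0)^{-1}$. Let $q-1$ have size $\epsilon$. On functions bounded by a multiple of $|z|^d$, the substitution $z\mapsto z/q$ gains a factor $|q|^{-d}$, while the two matrices lose $1+O(\epsilon)$. For a large $d$, independent of $\epsilon$, the map therefore contracts by $e^{-\epsilon}$. This holds on large compact sets as well as small ones. The corresponding factor for (2) is fixed by the map up to $o(\epsilon)$. After correcting finitely many Taylor coefficients, we conclude that it lies within $o(1)$ of $F$.

For fixed $q$, iterating from a truncated formal solution is a classical device. Choosing a weight that makes a contraction global is Bielecki's idea [Bi], and deducing convergence from stability and consistency is the principle of Lax and Richtmyer [LR]. Our contribution is to apply these ideas uniformly in $q$, on a set that contains the singular point. The final passage to monodromy (§4.3) is Sauloy's argument.

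Besides elementary analysis and linear algebra, we use only the Frobenius theorem for differential systems, recalled in §3.

### 0.4 General notation

We write $\mathbf S$ for the Riemann sphere and $\mathcal M(U)$ for the field of meromorphic functions on $U$. Matrices carry an operator norm $|\cdot|$, and $\|Y\|_K=\sup_K|Y|$. The coefficient of $z^m$ in $Y$ is $Y_m$. We use *Sylvester's criterion*: the map $Y\mapsto YC'-CY$ is bijective on $M_n(\mathbf C)$ if and only if $C$ and $C'$ have no common eigenvalue.

The gauge transformation $X=UY$ changes $A$ into $(\sigma U)^{-1}AU$. It is a *rational equivalence* if $U\in GL_n(\mathbf C(z))$. At $0$, the system is called:

- *Fuchsian* if $A$ has no pole there and $A_0=A(0)$ is invertible;
- *non-resonant* if, moreover, no quotient of two eigenvalues of $A_0$ equals $q^m$ with $m\ge1$;
- *regular singular* if some $U\in GL_n(\mathcal M(\mathbf C))$ makes it Fuchsian.

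In the coordinate $w=1/z$, system (1) has matrix

$$\bar A(w)=A\big(1/(qw)\big)^{-1}.$$

Every notion at $\infty$ is the corresponding notion for $\bar A$ at $w=0$. A *regular singular system* is one that is regular singular at both points.

# Part I. Canonical solutions and classification

## 1. Frobenius theory: the local solutions

### 1.1 The basic functions

Put

$$\Theta^+(z)=\prod_{k\ge0}(1-q^{-k}z),\qquad \Theta(z)=\Theta^+(z)\,\Theta^+\big(1/(qz)\big).$$

Up to a constant factor, $\Theta$ is the theta function of [S]. Its zeros form the set $q^{\mathbf Z}$, and the product gives $\sigma\Theta=-qz\,\Theta$. Hence the *logarithm* and the *characters*

$$l_q=\delta\Theta/\Theta,\qquad e_{q,c}(z)=\Theta(z)/\Theta(z/c)$$

satisfy $\sigma l_q=l_q+1$ and $\sigma e_{q,c}=c\,e_{q,c}$.

Write $C\in GL_n(\mathbf C)$ as $DU$, with $D$ semisimple, $U$ unipotent and $DU=UD$. The *log-car matrix* of $C$ is

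$$e_{q,C}=e_{q,D}\exp(l_q\log U)\in GL_n(\mathcal M(\mathbf C^*)),$$

where $e_{q,D}$ acts on $\ker(D-c)$ as multiplication by $e_{q,c}$. For $R\in GL_n(\mathbf C)$ we have

$$\sigma e_{q,C}=C\,e_{q,C},\qquad e_{q,RCR^{-1}}=R\,e_{q,C}R^{-1}.\tag{3}$$

In particular $e_{q,C}$ determines $C$, and $R$ commutes with one if and only if it commutes with the other.

### 1.2 The contraction lemma

Let $A\in GL_n(\mathcal M(\mathbf C))$ be Fuchsian at $0$, and put

$$TY(z)=A(z/q)\,Y(z/q)\,A_0^{-1}.$$

By (3), the matrix $Fe_{q,A_0}$ solves $\sigma X=AX$ if and only if $TF=F$.

**Lemma 1.** *Let $K$ be a compact set containing no pole of $A$, with $K/q\subset K$ and*

$$\{|z|\le\rho\}\subset K\subset\{|z|\le\rho'\},\qquad\rho>0.$$

*Let $d\ge1$ be an integer such that*

$$\kappa:=|q|^{-d}\,\|A\|_K\,|A_0^{-1}|<1.$$

*Let $G$ be holomorphic near $K$, with $TG-G=O(z^d)$ at $0$. Then there is a matrix $F$, meromorphic on $\mathbf C$ and without pole on $K$, such that $TF=F$, $F(0)=G(0)$ and*

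$$\|F-G\|_K\le\Big(\frac{\rho'}{\rho}\Big)^{d}\ \frac{\|TG-G\|_K}{1-\kappa}.\tag{4}$$

**Proof.** Let $E=TG-G$. On $K$ we have $|E(z)|\le\|E\|_K|z/\rho|^d$. This is Schwarz's lemma for $|z|\le\rho$, and it is trivial for $|z|\ge\rho$. By induction on $k$,

$$|T^kE(z)|\le\kappa^k\,\|E\|_K\,|z/\rho|^d\qquad(z\in K).$$

So $F=G+\sum_{k\ge0}T^kE$ converges uniformly on $K$. It satisfies $TF=F$, $F(0)=G(0)$ and (4), and it is holomorphic for $|z|<\rho$. The identity $F=T^kF$ reads

$$F(z)=A(z/q)\cdots A(z/q^k)\,F(z/q^k)\,A_0^{-k}.$$

For every $k$, it extends $F$ meromorphically to $|z|<\rho|q|^k$, with no pole on $K$. $\square$

### 1.3 The canonical solution in the non-resonant case

**Proposition 2.** *If $A$ is non-resonant at $0$, there is a unique $F\in GL_n(\mathcal M(\mathbf C))$ with $F(0)=I$ and $TF=F$.*

**Proof.** On power series, $TF=F$ means $(\sigma F)A_0=AF$. With $F_0=I$, this is

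$$q^mF_mA_0-A_0F_m=\sum_{k=1}^mA_kF_{m-k}\qquad(m\ge1).\tag{5}$$

By Sylvester's criterion, non-resonance says exactly that the left side is a bijective function of $F_m$ for every $m\ge1$. So there is a unique formal solution. Take a small closed disc $K$, choose $d$ with $\kappa<1$, and apply Lemma 1 to the part of degree less than $d$ of this formal solution. $\square$

The matrix $Fe_{q,A_0}$ is the *canonical solution at $0$*.

## 2. Riemann–Birkhoff theory: connecting the local solutions

### 2.1 Normal solutions

Call a constant matrix *reduced* if it is block diagonal with blocks $c(I+\nu)$, where $1\le|c|<|q|$ and $\nu$ is a nilpotent Jordan block. The blocks must be sorted by a fixed total order on the $c$'s, then by size. Every matrix with spectrum in this annulus is conjugate to exactly one reduced matrix.

A *normal solution at $0$* is a solution $Me_{q,J}$ with $M\in GL_n(\mathcal M(\mathbf C))$ and $J$ reduced.

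**Proposition 3.** *System (1) has a normal solution $X=Me_{q,J}$ at $0$ if and only if it is regular singular at $0$. The matrix $J$ is then unique, and the normal solutions are the $XR$ with $R\in GL_n(\mathbf C)$ commuting with $J$.*

**Proof.** The matrix $Me_{q,J}$ is a solution if and only if $(\sigma M)^{-1}AM=J$. This proves necessity.

Conversely, we may assume that $A\in GL_n(\mathcal M(\mathbf C))$ is Fuchsian. The gauge transformation $z^{-k}I$ multiplies $A$ by $q^k$, so we may assume that all eigenvalues of $A_0$ have modulus at least $1$. Make $A_0$ block diagonal, with the eigenvalues of modulus at least $|q|$ in the first block and the others in the second. The shearing $\operatorname{diag}(zI,I)$ acts by

$$\begin{pmatrix}a&b\\b'&a'\end{pmatrix}\longmapsto\begin{pmatrix}a/q&b/(qz)\\zb'&a'\end{pmatrix}.$$

Since $b(0)=0$, the result is Fuchsian. Its value at $0$ is block triangular, and the eigenvalues of the first block have been divided by $q$. After finitely many such steps the spectrum lies in the annulus, so the system is non-resonant. Proposition 2 and a constant conjugation give a normal solution.

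If $M'e_{q,J'}$ is another normal solution, then $R=M^{-1}M'$ satisfies $(\sigma R)J'=JR$. Its Laurent coefficients at $0$ satisfy $q^mR_mJ'=JR_m$. For $m\ne0$ the spectra of $q^mJ'$ and $J$ are disjoint, so $R_m=0$. Thus $R$ is constant and conjugates $J$ to $J'$. Hence $J'=J$ and, by (3), $M'e_{q,J}=XR$. Conversely, every such $XR$ is a normal solution. $\square$

### 2.2 The connection matrix and the classification

For a regular singular system, choose normal solutions

$$X^{(0)}=M^{(0)}N^{(0)},\qquad X^{(\infty)}=M^{(\infty)}N^{(\infty)}.$$

Here $M^{(0)}\in GL_n(\mathcal M(\mathbf C))$ and $M^{(\infty)}\in GL_n(\mathcal M(\mathbf S\setminus\{0\}))$, while $N^{(0)}=e_{q,J}(z)$ and $N^{(\infty)}=e_{q,J'}(1/z)$ with $J,J'$ reduced. The *connection matrix*

$$P=(X^{(\infty)})^{-1}X^{(0)}\in GL_n(\mathcal M(\mathbf C^*))$$

is *elliptic*, that is, $\sigma P=P$.

Consider all triples $(N^{(\infty)},P,N^{(0)})$ with outer terms of the above form and $P$ invertible and elliptic. Identify such a triple with $(N^{(\infty)},R'^{-1}PR,N^{(0)})$ whenever $R,R'\in GL_n(\mathbf C)$ commute with $N^{(0)},N^{(\infty)}$ respectively. Let $\mathcal F_n$ be the quotient set.

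**Theorem 4 (classification).** *Taking triples gives a bijection from the rational equivalence classes of regular singular systems of rank $n$ onto $\mathcal F_n$.*

We need the meromorphic form of Birkhoff's factorization.

**Lemma 5.** *Every $M\in GL_n(\mathcal M(\mathbf C^*))$ can be written $(M^{(\infty)})^{-1}M^{(0)}$, with $M^{(0)}\in GL_n(\mathcal M(\mathbf C))$ and $M^{(\infty)}\in GL_n(\mathcal M(\mathbf S\setminus\{0\}))$.*

**Proof.** Choose a circle $|z|=\rho$ free of poles of $M$ and $M^{-1}$. Both matrices belong to the Banach algebra of series $\sum_{m\in\mathbf Z}H_mz^m$ with finite norm $\sum|H_m|\rho^m$. Truncating $M^{-1}$ gives a Laurent polynomial $L$ such that $E=LM-I$ has norm less than $1$.

Let $\Pi$ be the projection onto the terms with $m\ge1$. The contraction $Y\mapsto I-\Pi(EY)$ has a fixed point $Y$, which is holomorphic inside the circle and satisfies $Y(0)=I$. The series

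$$Z=LMY=I+EY-\Pi(EY)$$

has no positive powers, so it is holomorphic outside the circle, including at $\infty$.

Both $Y$ and $Z$ are continuous up to the circle, near which $LM$ is holomorphic and invertible. By Morera's theorem, $(LM)^{-1}Z$ continues $Y$ to an element of $GL_n(\mathcal M(\mathbf C))$. The matrix $MY$ equals $L^{-1}Z$ outside the circle, so it is meromorphic at $\infty$. Take $M^{(0)}=Y^{-1}$ and $M^{(\infty)}=(MY)^{-1}$. $\square$

**Proof of Theorem 4.**

*The map is well defined.* By Proposition 3, the class of the triple does not depend on the chosen solutions. A rational equivalence multiplies both solutions on the left by the same rational matrix, which leaves the triple unchanged.

*Injectivity.* Suppose two systems have equivalent triples. By Proposition 3, we can choose their normal solutions $X^{(0)},X^{(\infty)}$ and $Y^{(0)},Y^{(\infty)}$ so that the triples are equal. Then

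$$U:=X^{(0)}(Y^{(0)})^{-1}=X^{(\infty)}(Y^{(\infty)})^{-1}.$$

The log-car factors cancel in both expressions. So $U$ is meromorphic on $\mathbf S$, and it is a rational equivalence between the systems.

*Surjectivity.* Given a triple, apply Lemma 5 to $M=N^{(\infty)}P(N^{(0)})^{-1}$. The matrices $X^{(0)}=M^{(0)}N^{(0)}$ and $X^{(\infty)}=M^{(\infty)}N^{(\infty)}$ satisfy $X^{(0)}=X^{(\infty)}P$. As $\sigma P=P$, they solve the same system, with matrix

$$A=(\sigma M^{(0)})\,J\,(M^{(0)})^{-1}=(\sigma M^{(\infty)})\,J'^{-1}(M^{(\infty)})^{-1}.$$

These two expressions show that $A$ is meromorphic on $\mathbf S$, hence rational. It is regular singular by Proposition 3, and it has the given triple. $\square$

# Part II. Confluence, connection matrix and monodromy

## 3. The canonical solution as $q\to1$

### Conventions

Fix $h_0$ with $\operatorname{Re}h_0>0$, and put

$$q_0^t=e^{th_0},\qquad q=q_0^\epsilon,\qquad\eta=q-1=\epsilon h_0+O(\epsilon^2).$$

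All limits are taken as $\epsilon\to0^+$. A *spiral arc* is a set $zq_0^{[a,b]}$ with $z\in\mathbf C^*$ and $a,b$ real.

Let $\tilde B\in M_n(\mathbf C(z))$ have all its poles $z_1,\dots,z_r$ in $\mathbf C^*$. Assume it is *non-resonant at $0$*: no two eigenvalues of $\tilde B_0$ differ by a nonzero integer. Let $B\in M_n(\mathbf C(z))$ depend on $\epsilon$, and put $A=I+\eta B$. Uniform convergence of $B$ on a set includes the requirement that $B$ have no pole there for small $\epsilon$.

We use the open sets

$$\Omega=\mathbf C^*\setminus q_0^{\mathbf R},\qquad\Omega_0=\mathbf C\setminus q_0^{[0,\infty)},\qquad\tilde\Omega_0=\mathbf C\setminus\bigcup_{j=1}^r z_jq_0^{[0,\infty)}.$$

On $\Omega$, powers of $-z$ are defined by the branch of $\log(-z)$ that vanishes at $-1$.

A *star* is a compact neighbourhood $K$ of $0$ in $\mathbf C$ such that $Kq_0^{(-\infty,0]}\subset K$. Every compact subset $K_0$ of $\Omega_0$ or of $\tilde\Omega_0$ lies in a star contained in the same open set, namely

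$$K=\{|z|\le\rho\}\cup K_0\,q_0^{(-\infty,0]}\qquad(\rho\text{ small}).\tag{6}$$

If a fixed $Y$ is holomorphic near a star $K$, then $\delta Y$ and $\delta^2Y$ are $O(|z|)$ on $K$. Taylor's formula for $t\mapsto Y(zq_0^{-t})$ therefore gives, uniformly on $K$,

$$Y(z/q)=Y(z)-\eta\,\delta Y(z)+O(\epsilon^2|z|).\tag{7}$$

Finally, the Frobenius theorem [CL, Ch. 4, §4] states that, under non-resonance, there is a unique holomorphic germ $\tilde F$ at $0$ with

$$\delta\tilde F=\tilde B\tilde F-\tilde F\tilde B_0,\qquad\tilde F(0)=I.\tag{8}$$

This linear equation continues $\tilde F$ along the spirals to $\tilde\Omega_0$, where $\tilde F$ is invertible by Liouville's formula. The canonical solution of (2) at $0$ is $\tilde X^{(0)}=\tilde F\,(-z)^{\tilde B_0}$, defined on $\Omega\cap\tilde\Omega_0$.

### 3.1 The logarithm and the characters

**Lemma 6.** *Locally uniformly in $z\in\Omega$ and $\gamma\in\mathbf C$,*

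$$\eta\,l_q(z)\to\log(-z),\qquad e_{q,1+\eta\gamma}(z)\to(-z)^\gamma.$$

**Proof.** Let $f(z)=\log(1-z)$ on $\Omega_0$, with $f(0)=0$. Then

$$l^+(z):=\frac{\delta\Theta^+(z)}{\Theta^+(z)}=\sum_{k\ge0}(\delta f)(q^{-k}z).$$

Apply (7) to $f$ at the points $q^{-k}z$ and add. The sum telescopes, so on any star in $\Omega_0$,

$$\eta\,l^+(z)=f(z)+O(\epsilon^2)\sum_{k\ge0}|q|^{-k}=f(z)+O(\epsilon).$$

Consequently

$$\eta\,l_q(z)=\eta\,l^+(z)-\eta\,l^+\big(1/(qz)\big)\to f(z)-f(1/z).$$

The limit is a logarithm of $-z$ that vanishes at $-1$, so it is $\log(-z)$.

Now put $s=\log(1+\eta\gamma)=\eta\gamma+O(\epsilon^2)$. For small $\epsilon$ the path $ze^{-st}$, $0\le t\le1$, stays in a compact subset of $\Omega$. Integrating the logarithmic derivative of $\Theta$ along it gives

$$e_{q,1+\eta\gamma}(z)=\exp\Big(s\int_0^1l_q(ze^{-st})\,dt\Big)\to\exp\big(\gamma\log(-z)\big).\qquad\square$$

### 3.2 The holomorphic part

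**Proposition 7.** *Suppose $B\to\tilde B$ uniformly on a star $K\subset\tilde\Omega_0$. Then $A$ is Fuchsian and non-resonant at $0$ for small $\epsilon$, and the matrix $F$ of Proposition 2 tends to $\tilde F$ uniformly on $K$.*

**Proof.** *Choice of $d$.* We have $A=I+O(\epsilon)$ on $K$. So for small $\epsilon$ the matrix $A_0$ is invertible, and $\|A\|_K|A_0^{-1}|\le e^{\beta\epsilon}$ for a constant $\beta\ge0$. Fix an integer $d$ with $d\operatorname{Re}h_0\ge\beta+1$. The constant of Lemma 1 then satisfies

$$\kappa\le e^{-\epsilon}.$$

*The coefficients of degree less than $d$.* Divided by $\eta$, the recurrence (5) reads

$$\frac{q^m-1}{q-1}F_mA_0+F_mB_0-B_0F_m=\sum_{k=1}^mB_kF_{m-k}.$$

By Cauchy's formula, $B_k\to\tilde B_k$. So this recurrence tends to the one given by (8):

$$m\tilde F_m+\tilde F_m\tilde B_0-\tilde B_0\tilde F_m=\sum_{k=1}^m\tilde B_k\tilde F_{m-k}.$$

The left side of the latter is a bijective function of $\tilde F_m$, by Sylvester's criterion. Hence, for small $\epsilon$ and $1\le m<d$, the left side of (5) is bijective too, and $F_m\to\tilde F_m$ by induction. There is no resonance of order $m\ge d$ either, because a quotient of eigenvalues of $A_0$ has modulus at most $|A_0||A_0^{-1}|<|q|^d$. Thus $A$ is non-resonant and $F$ exists.

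*The approximate fixed point.* Put

$$G=\tilde F+\sum_{m<d}(F_m-\tilde F_m)z^m.$$

Then $G\to\tilde F$ uniformly on $K$. Also $G-F=O(z^d)$, so $TG-G=O(z^d)$.

On $K$ we have $A(z/q)=I+\eta\tilde B(z)+o(\epsilon)$ and $A_0^{-1}=I-\eta\tilde B_0+o(\epsilon)$. Together with (7), this gives, for any fixed $Y$ holomorphic near $K$,

$$TY-Y=\eta\,(\tilde BY-Y\tilde B_0-\delta Y)+o(\epsilon)\quad\text{uniformly on }K.$$

For $Y=\tilde F$ the right side is $o(\epsilon)$, by (8). For $Y$ in a fixed basis of the matrix polynomials of degree less than $d$, it is $O(\epsilon)$. The coordinates of $G-\tilde F$ in that basis tend to $0$, so by linearity $\|TG-G\|_K=o(\epsilon)$.

Apply Lemma 1. The fixed point it provides has value $I$ at $0$, so it is $F$. By (4),

$$\|F-G\|_K\le\frac{o(\epsilon)}{1-e^{-\epsilon}}\to0.\qquad\square$$

### 3.3 The log-car part

**Proposition 8.** *If $B_0\to\tilde B_0$ and the semisimple part of $B_0$ stays bounded, then $e_{q,A_0}\to(-z)^{\tilde B_0}$ locally uniformly on $\Omega$.*

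**Proof.** Write $B_0=S+V$, with $S$ semisimple, $V$ nilpotent and $SV=VS$. Both are bounded. The semisimple and unipotent factors of $A_0$ are $D=I+\eta S$ and $U=I+\eta D^{-1}V$.

Since $\log U=\eta V+O(\epsilon^2)$, Lemma 6 gives $\exp(l_q\log U)=(-z)^V+o(1)$.

On the fixed circle $|\gamma|=1+\sup_\epsilon|S|$ we have $|(\gamma-S)^{-1}|\le1$. Cauchy's formula, applied on each eigenspace of $S$, and Lemma 6 give

$$e_{q,D}(z)=\frac1{2\pi i}\oint e_{q,1+\eta\gamma}(z)\,(\gamma-S)^{-1}\,d\gamma=(-z)^S+o(1).$$

The product of the two factors is $(-z)^{B_0}+o(1)$, which tends to $(-z)^{\tilde B_0}$. $\square$

## 4. Connection matrix and monodromy

We now make the following assumptions.

- **(H1)** Neither $\tilde B(0)$ nor $\tilde B(\infty)$ has two eigenvalues differing by a nonzero integer.
- **(H2)** $B\to\tilde B$ uniformly on a disc about $0$, on a disc about $\infty$, and on each spiral arc that avoids $z_1,\dots,z_r$.
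- **(H3)** The semisimple parts of $B(0)$ and $B(\infty)$ stay bounded.

Hypothesis (H1) is the non-resonance assumption of [S, Ch. 4], and (H2) is its conditions (A) and (B). Its condition (C) asks that Jordan reductions of $B(0)$ and $B(\infty)$ converge, together with their changes of basis and with constant block sizes. The semisimple parts then converge, so (C) implies (H3).

### 4.1 Symmetry between $0$ and $\infty$

In the coordinate $w=1/z$, system (2) has matrix $-\tilde B(1/w)$, which satisfies (H1). System (1) has matrix $\bar A=I+\eta\bar B$, where

$$\bar B(w)=-\big(B\,(I+\eta B)^{-1}\big)\big(1/(qw)\big).$$

The convergence $\bar B(w)\to-\tilde B(1/w)$ holds in the sense of (H2): to absorb the factor $q$, shrink the discs and apply (H2) to slightly longer arcs. If $S$ is the semisimple part of $B(\infty)$, that of $\bar B(0)$ is $-S(I+\eta S)^{-1}$, which is bounded.

So §3 applies at $\infty$. The role of $\tilde\Omega_0$ is played by

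$$\tilde\Omega_\infty=(\mathbf S\setminus\{0\})\setminus\bigcup_{j=1}^rz_jq_0^{(-\infty,0]}.$$

### 4.2 The limit of the connection matrix

Let $X^{(0)},X^{(\infty)}$ and $\tilde X^{(0)},\tilde X^{(\infty)}$ now denote the canonical solutions of (1) and (2). Put

$$P=(X^{(\infty)})^{-1}X^{(0)},\qquad\tilde P=(\tilde X^{(\infty)})^{-1}\tilde X^{(0)}.$$

With $z_0=1$, the matrix $\tilde P$ is defined on

$$\Omega'=\Omega\cap\tilde\Omega_0\cap\tilde\Omega_\infty=\mathbf C^*\setminus\bigcup_{j=0}^rz_jq_0^{\mathbf R}.$$

It is locally constant, since $\tilde X^{(0)}$ and $\tilde X^{(\infty)}$ both solve (2).

**Theorem 9 (confluence).** *Assume (H1)–(H3). For small $\epsilon$, system (1) is Fuchsian and non-resonant at $0$ and $\infty$. Moreover,*

$$X^{(0)}\to\tilde X^{(0)}\text{ on }\Omega\cap\tilde\Omega_0,\qquad X^{(\infty)}\to\tilde X^{(\infty)}\text{ on }\Omega\cap\tilde\Omega_\infty,\qquad P\to\tilde P\text{ on }\Omega'.$$

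*If $B\to\tilde B$ locally uniformly on $\mathbf S\setminus\{z_1,\dots,z_r\}$, these three limits are locally uniform.*

**Proof.** Let $z\in\Omega\cap\tilde\Omega_0$, and form the star (6) with $K_0=\{z\}$. It is the union of a small disc and a spiral arc, so $B\to\tilde B$ uniformly on it. Propositions 7 and 8 give non-resonance at $0$ and

$$X^{(0)}(z)=F(z)\,e_{q,A_0}(z)\to\tilde X^{(0)}(z).$$

By §4.1 the same holds at $\infty$. The limits are invertible, so $P\to\tilde P$. Under the last hypothesis, the same argument applies with any compact $K_0\subset\Omega\cap\tilde\Omega_0$. $\square$

### 4.3 Computing the monodromy

As in [S], suppose that the spirals $z_jq_0^{\mathbf R}$, $0\le j\le r$, are distinct. Number them in counterclockwise order around $0$. Let $U_j$ be the component of $\Omega'$ that follows the $j$-th spiral, and let $\tilde P_j$ be the value of $\tilde P$ on $U_j$.

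**Theorem 10 (monodromy).** *For $1\le j\le r$, continuation along a small positive loop around $z_j$, based in $U_{j-1}$, takes $\tilde X^{(0)}$ to $\tilde X^{(0)}\tilde P_j^{-1}\tilde P_{j-1}$.*

**Proof.** Orient the $j$-th spiral from $0$ to $\infty$, so that $U_{j-1}$ lies on its right. The loop first crosses the spiral beyond $z_j$, where $\tilde X^{(\infty)}$ is holomorphic. The solution $\tilde X^{(0)}=\tilde X^{(\infty)}\tilde P_{j-1}$ therefore arrives in $U_j$ as

$$\tilde X^{(\infty)}\tilde P_{j-1}=\tilde X^{(0)}\tilde P_j^{-1}\tilde P_{j-1}.$$

The loop returns by crossing the spiral between $0$ and $z_j$. There $\tilde X^{(0)}$ is holomorphic, so the last expression is unchanged. $\square$

### 4.4 Two complements

**Jordan bases.** Sauloy also states the theorems for "renormalized" solutions. These are attached to a Jordan reduction $Q^{-1}B_0Q=J$ in which $Q$ has an invertible limit. The renormalized solution at $0$ is $FQ\,e_{q,I+\eta J}$, which equals $X^{(0)}Q$ by (3), and the same holds at $\infty$. Multiplying the solutions on the right by such matrices preserves Theorems 9 and 10, so this version follows too.

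**Tangential approach.** It is suggested in [S, §3.1] that $\log q=\epsilon h_0+o(\epsilon)$ should suffice. This is true when $B\to\tilde B$ locally uniformly on $\mathbf S\setminus\{z_1,\dots,z_r\}$.

In the definition of a star and in (6), replace $q_0^{(-\infty,0]}$ by $e^{-\Gamma}$, where $\Gamma$ is a closed convex sector with vertex $0$ and with $h_0$ in its interior. If $\Gamma$ is narrow enough, the set (6) still avoids the cuts. Indeed, $K_0e^{-t}$ lies in the disc for large $t\in\Gamma$, and it stays close to the former star for the other $t$. For small $\epsilon$ we have $\log q\in\Gamma$, so $K/q\subset K$, and (7) follows from Taylor's formula along $ze^{-t\log q}$. The proofs then apply unchanged, with $\kappa\le e^{-\epsilon/2}$.
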